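\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\p}{\partial}
\newcommand{\on}{\operatorname}
\newcommand{\wt}{\widetilde}

\title[Ultradifferentiable Chevalley theorems without elliptic regularity]
{Ultradifferentiable Chevalley theorems\\ without elliptic regularity}
\author{Claude}
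\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Rainer's ultradifferentiable Chevalley restriction
theorem. An algebraic identity expresses the norm of the $k$-th derivative of a function
through products and Laplacians, and both operations preserve invariance. The result is one
explicit inequality for the invariant extension, from which its smoothness and its
ultradifferentiable regularity follow together. The theorems for Gelfand--Shilov classes and
for isotropic functions are obtained as well. The classes need not contain the real analytic
functions.
\end{abstract}

\maketitle

\section{Introduction}

A function $f$ on the space $\on{Sym}(q)$ of real symmetric $q\times q$ matrices is
\emph{isotropic} if it does not change under conjugation by $\on{SO}(q)$. Equivalently,
\[
  f(A)=F(a_1,\ldots,a_q),
\]
where $F$ is a symmetric function and the $a_i$ are the eigenvalues of $A$. Although the
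eigenvalues are not differentiable functions of $A$, the function $f$ inherits the regularity
of $F$. For the classes $C^r$ this is due to Ball \cite{Ball} and Sylvester \cite{Sylvester};
see also \v{S}ilhav\'y \cite{Silhavy}. More generally, let $\fg=\fk\oplus\fp$ be a Cartan
decomposition and $\fa\subseteq\fp$ a maximal abelian subspace. A Weyl group invariant function
$f$ on $\fa$ has a unique $K$-invariant extension $\wt f$ to $\fp$. Chevalley's restriction
theorem says that $\wt f$ is a polynomial if $f$ is, and Dadok \cite{Dadok} proved that $\wt f$
is smooth if $f$ is.

Rainer \cite{Rainer} established the corresponding theorem for the ultradifferentiable classes
$\cE^{[\fM]}$ defined by weight matrices. His proof computes the iterated Laplacians of $\wt f$
in the sense of distributions, as Dadok does, and obtains smoothness from elliptic regularity.
It then passes from bounds for these iterates to bounds for all derivatives. That passage uses a
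Fourier estimate of Baouendi and M\'etivier \cite{BM} with special cutoff functions, an
interpolation inequality, and the Sobolev inequality. It is an instance of the theorem of
iterates for elliptic operators; see F\"urd\"os and Schindl \cite{FS} for the general result.

The purpose of this note is to show that none of this analysis is needed. The invariant
functions are stable under the Laplacian, but they also form an \emph{algebra}. The formula
$2|\nabla u|^2=\Delta(u^2)-2u\Delta u$ for real $u$, and its $k$-th power
(Lemma~\ref{identity}), therefore let us compute the size of every derivative of $\wt f$
without leaving $\fa$. This gives
\begin{equation}\label{intro}
  |\wt f|_k^2\le (3\dim\fp)^k\max_{i+j=2k}|f|_i\,|f|_j ,
\end{equation}
where $|\cdot|_k$ is the supremum of the $k$-th derivative on a ball centered at the origin.
We prove \eqref{intro} on the regular set, where $\wt f$ is obviously smooth. It extends across
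the singular set, because almost every segment misses that set. The main theorem of
\cite{Rainer} is read off from \eqref{intro} (Theorem~\ref{Chevalley}). We also recover the
other two theorems of that paper (Theorems~\ref{GS} and~\ref{isotropic}), and in all three we
drop the hypothesis that the weights dominate $k!$. Neither Chevalley's nor Dadok's theorem is
used.

The ingredients have the following sources. Working with the radial part of the Laplacian is
Dadok's idea, and Step~1 in the proof of Proposition~\ref{main} is Rainer's estimate for it,
with the constants made explicit. Lemma~\ref{identity} is the closed form of the recursion for
the iterated gradients of Bakry and \'Emery \cite{BE} and Ledoux \cite{Ledoux} in the flat case.
Mendes and Radeschi \cite[Lemma 21]{MR} brought this recursion into invariant theory, in their
study of polynomial algebras stable under the Laplacian. For pointwise results on the higher
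derivatives of radial functions, which correspond to $\dim\fa=1$, see Mihula and Vyb\'iral
\cite{MV}. What seems to be new is the inequality \eqref{intro} and its use in place of
elliptic theory.

\subsection*{Notation}
Functions may be complex valued. Let $E$ be a Euclidean space of dimension $n$ with orthonormal
coordinates $x_1,\ldots,x_n$, and let $B_r$ be its open ball of radius $r$ about $0$, with
$B_\infty=E$. We write $d_v$ for the derivative in the direction $v$ and, for $U\subseteq E$
open,
\[
  \|d^kf(x)\|:=\sup_{|v_1|,\ldots,|v_k|\le1}|d_{v_1}\cdots d_{v_k}f(x)|,
  \qquad |f|_{U,k}:=\sup_{x\in U}\|d^kf(x)\|.
\]
The set $U$ is omitted when it is the domain of $f$. The Leibniz rule gives
\begin{equation}\label{Leibniz}
  |fg|_k\le 2^k\max_{i+j=k}|f|_i\,|g|_j .
\end{equation}

\section{Ultradifferentiable functions}

\subsection{Denjoy--Carleman classes}

A \emph{weight sequence} is a positive log-convex sequence $M=(M_k)$ with $M_0=1\le M_1$ and
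$M_k^{1/k}\to\infty$. Log-convexity and $M_0=1$ imply
\begin{equation}\label{logconvex}
  M_iM_j\le M_{i+j},\qquad i,j\in\N.
\end{equation}
For $\rho>0$ let $\cB^M_\rho(U)$ be the Banach space of all $f\in C^\infty(U)$ with
\[
  \|f\|^M_{U,\rho}:=\sup_{k\in\N}\frac{|f|_{U,k}}{\rho^kM_k}<\infty .
\]
A function belongs to the Denjoy--Carleman class $\cE^{\{M\}}$ (resp.\ $\cE^{(M)}$) if on each
bounded ball this norm is finite for some (resp.\ every) $\rho$. Using partial derivatives in
place of $\|d^kf\|$, as in \cite{Rainer}, only changes $\rho$ by a factor of at most $\sqrt n$.
One says that $M$ has \emph{moderate growth} if $M_{k+\ell}\le C^{k+\ell}M_kM_\ell$ for some
$C>0$ and all $k,\ell$.

\subsection{General ultradifferentiable classes}

A \emph{weight matrix} $\fM$ is a pointwise totally ordered family of weight sequences. Its
classes of \emph{Roumieu} and \emph{Beurling} type are the locally convex spaces
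\[
  \cE^{\{\fM\}}(E):=\varprojlim_{r<\infty}\ \varinjlim_{M\in\fM,\,\rho>0}\cB^M_\rho(B_r),
  \qquad
  \cE^{(\fM)}(E):=\varprojlim_{r<\infty}\ \varprojlim_{M\in\fM,\,\rho>0}\cB^M_\rho(B_r).
\]
The symbol $\cE^{[\fM]}$ stands for either of them. Consider the relation
\begin{equation}\label{mg}
  \exists C\ge1\ \forall k\in\N:\quad M_{2k}\le C^{2k}N_k^2 .
\end{equation}
We call $\fM$ [\emph{moderate}] if
\begin{itemize}
  \item (Roumieu case) for each $M\in\fM$ there is $N\in\fM$ with \eqref{mg};
  \item (Beurling case) for each $N\in\fM$ there is $M\in\fM$ with \eqref{mg}.
\end{itemize}
The theorems of \cite{Rainer} are stated for [\emph{regular}] weight matrices. These are
required to satisfy $M_{k+\ell}\le C^{k+\ell}N_kN_\ell$ for all $k,\ell$, with the same
quantifiers on $M$ and $N$. In addition, $(k!/M_k)^{1/k}$ must be bounded (resp.\ tend to $0$)
for all $M\in\fM$. Taking $k=\ell$ shows that every [regular] weight matrix is [moderate].

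The Braun--Meise--Taylor classes $\cE^{[\omega]}$ of \cite{BMT} fit into this scheme. Let
$\omega$ be a weight function: it is continuous and increasing on $[0,\infty)$,
$\omega(2t)=O(\omega(t))$ and $\log t=o(\omega(t))$ as $t\to\infty$, and
$\varphi(t)=\omega(e^t)$ is convex. We may normalize $\omega$ to vanish on $[0,1]$. Let
$\varphi^*$ be the Young conjugate of $\varphi$. By \cite{RS}, $\cE^{[\omega]}=\cE^{[\fM]}$ as
locally convex spaces, where $\fM$ consists of the sequences
$M^x_k=\exp(\varphi^*(xk)/x)$, $x>0$. This matrix is [moderate] in both senses, because
$M^x_{2k}=(M^{2x}_k)^2$.

\subsection{An identity for higher derivatives}

\begin{lemma}\label{identity}
Let $u$ be smooth on an open subset of $E$. For every $k\in\N$,
\[
  \|d^ku\|^2\le\sum_{i_1,\ldots,i_k=1}^n|\p_{i_1}\cdots\p_{i_k}u|^2
  =\frac1{2^k}\sum_{a+b+c=k}(-1)^{b+c}\frac{k!}{a!\,b!\,c!}\,
  \Delta^a\big(\Delta^bu\cdot\Delta^c\overline u\big).
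\]
\end{lemma}

\begin{proof}
The inequality is Cauchy--Schwarz. For the identity put $P:=\sum_i(\p_{x_i}+\p_{y_i})^2$, so that
\[
  2\sum_i\p_{x_i}\p_{y_i}=P-\Delta_x-\Delta_y .
\]
Raise both sides to the $k$-th power, using the multinomial theorem on the right. Apply the
result to $u(x)\overline{u(y)}$ and set $y=x$. By the chain rule,
$(PG)(x,x)=\Delta\big(G(x,x)\big)$ for any smooth $G$, and the identity follows.
\end{proof}

\subsection{Gelfand--Shilov classes}

This subsection is needed only for the Gelfand--Shilov versions of the theorems. The space
$\cS^{\{\fM\}}(E)$ (resp.\ $\cS^{(\fM)}(E)$) is the inductive (resp.\ projective) limit, over
$M\in\fM$ and $\rho>0$, of the Banach spaces of smooth functions with finite norm
\[
  \|f\|^M_{\cS,\rho}:=\sup_{m,k\in\N}\ \sup_{x\in E}
  \frac{|x|^m\,\|d^kf(x)\|}{\rho^{m+k}M_mM_k}.
\]
It is known that decay and smoothness can be checked separately in such classes \cite{CCK}. We
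derive a version of this fact from the Cartan--Gorny inequality on a half-line
(cf.\ \cite{Gorny}), whose proof we include in the case at hand.

\begin{lemma}\label{separate}
Let $u\in C^\infty(E)$ and $m,k\in\N$. If $|y|^{2m}|u(y)|\le A$ for all $y\in E$ and
$|u|_{2k}\le D$, then
\[
  |x|^m\,\|d^ku(x)\|\le 2\,(16e^3)^k\sqrt{AD},\qquad x\in E.
\]
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so let $k\ge1$. A polynomial $p$ of degree at most $\ell:=2k$ satisfies
$p(t)=\sum_{j=0}^\ell p(j/\ell)\prod_{i\ne j}\frac{\ell t-i}{j-i}$, where $0\le i\le\ell$.
Hence each of its coefficients is bounded by
\[
  \sum_{j=0}^\ell\frac{(2\ell)^\ell}{j!\,(\ell-j)!}\,\sup_{[0,1]}|p|
  =\frac{(4\ell)^\ell}{\ell!}\,\sup_{[0,1]}|p|\le(4e)^{2k}\sup_{[0,1]}|p| .
\]
Fix $x$ and a unit vector $v$. To estimate $|d_v^ku(x)|$ we may replace $v$ by $-v$, and so
assume $\langle x,v\rangle\ge0$. Then $|x+tv|\ge|x|$ for $t\ge0$, so that
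$A':=\sup_{t\ge0}|u(x+tv)|$ satisfies $|x|^{2m}A'\le A$.

For $h>0$ let $p$ be the Taylor polynomial of order $2k-1$ of $t\mapsto u(x+thv)$ at $0$, and
put $s:=h^k/k!$. On $[0,1]$ we have $|p|\le A'+Dh^{2k}/(2k)!\le A'+Ds^2$, and the coefficient
of $t^k$ in $p$ is $s\,d_v^ku(x)$. Since $s>0$ is arbitrary,
\[
  |d_v^ku(x)|\le(4e)^{2k}\inf_{s>0}\,(A'/s+Ds)=2\,(4e)^{2k}\sqrt{A'D}.
\]
Finally, the polarization formula gives
$\|d^ku(x)\|\le\frac{k^k}{k!}\sup_{|v|=1}|d_v^ku(x)|$, and $k^k/k!\le e^k$.
\end{proof}

\section{Ultradifferentiable Chevalley theorems}

\subsection{The setting}\label{setting}

Fix a real semisimple Lie algebra $\fg$ of noncompact type, a Cartan involution $\theta$ with
decomposition $\fg=\fk\oplus\fp$, and a maximal abelian subspace $\fa\subseteq\fp$. The compact
subgroup $K\subseteq\on{Int}(\fg)$ with Lie algebra $\fk$ acts orthogonally on $\fp$ with
respect to the Killing form. Let $\fa^+$ be a Weyl chamber and $\Sigma^+$ the corresponding
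set of positive restricted roots. For $\alpha\in\Sigma^+$ let $\fg^\alpha$ be the root space,
$m_\alpha$ its dimension, and $v_\alpha:=\on{grad}\alpha/|\on{grad}\alpha|$. The Weyl group $W$
is generated by the reflections in the walls $\ker\alpha=v_\alpha^\perp\subseteq\fa$. We put
\[
  n:=\dim\fp=\dim\fa+\sum_{\alpha\in\Sigma^+}m_\alpha .
\]
We need three classical facts; see \cite{Hel78,Hel84}. Let $B=B_r\subseteq\fp$ with
$0<r\le\infty$.

\begin{enumerate}
\item[(P1)] Each $K$-orbit in $\fp$ meets $\fa$ in exactly one $W$-orbit. So a $W$-invariant
function $f$ on $B\cap\fa$ has a unique $K$-invariant extension $\wt f$ to $B$.

\item[(P2)] The \emph{regular set} $\fp':=K\cdot\fa^+$ is open and dense in $\fp$. If $f$ is
smooth, then $\wt f$ is smooth on $B':=B\cap\fp'$, and for $H\in B\cap\fa$ outside the walls
\begin{equation}\label{radial}
  \Delta_\fp\wt f(H)=\Delta_\fa f(H)
  +\sum_{\alpha\in\Sigma^+}m_\alpha\frac{d_{v_\alpha}f(H)}{\langle v_\alpha,H\rangle}.
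\end{equation}

\item[(P3)] The \emph{singular set} $\fp\setminus\fp'$ is a finite union of smooth images of
manifolds of dimension at most $n-2$.
\end{enumerate}

We recall why (P2) and (P3) hold. Let $K_0$ be the centralizer of $\fa$ in $K$. The polar
coordinates $K/K_0\times\fa^+\to\fp'$ are a diffeomorphism, which gives the smoothness in (P2).
For $X\in\fg^\alpha$ the vectors $Y=X-\theta X\in\fp$ and $Z=X+\theta X\in\fk$ satisfy
\[
  [Z,H]=-\alpha(H)\,Y\quad(H\in\fa),\qquad [Z,Y]=|Y|^2\on{grad}\alpha .
\]
The orthogonal complement of $\fa$ in $\fp$ has an orthonormal basis made of $m_\alpha$ such
vectors $Y$ for each $\alpha\in\Sigma^+$. Differentiating the constant function
$t\mapsto\wt f(e^{t\on{ad}Z}H)$ twice at $0$ yields
$d_Y^2\wt f(H)=d_{v_\alpha}f(H)/\langle v_\alpha,H\rangle$ for these $Y$, and hence
\eqref{radial}. Next, let $K_\alpha\supseteq K_0$ be the centralizer of $\ker\alpha$ in $K$.
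For $X\ne0$ the vector $Z$ lies in the Lie algebra of $K_\alpha$ but not in that of $K_0$. So
$K/K_\alpha\times\ker\alpha$ has dimension at most $(\dim K/K_0-1)+(\dim\fa-1)=n-2$. The images
$K\cdot\ker\alpha$ of these manifolds make up the singular set.

\subsection{The restriction theorem for local classes}

\begin{proposition}\label{main}
Let $f\in C^\infty(B\cap\fa)^W$ with $|f|_j<\infty$ for all $j$. Then $\wt f\in C^\infty(B)$ and
\begin{equation}\label{key}
  |\wt f|_k^2\le(3n)^k\max_{i+j=2k}|f|_i\,|f|_j,\qquad k\in\N.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cA$ be the algebra of all functions $f$ as in the statement.

\smallskip
\emph{Step 1: the Laplacian.}
For $f\in\cA$ the function $d_{v_\alpha}f$ is odd under the reflection in $\ker\alpha$, so it
vanishes on this wall. Put $T_{\alpha,t}H:=H-t\langle v_\alpha,H\rangle v_\alpha$. By the
fundamental theorem of calculus, the right-hand side of \eqref{radial} equals
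\[
  Lf(H):=\Delta_\fa f(H)
  +\sum_{\alpha\in\Sigma^+}m_\alpha\int_0^1(d_{v_\alpha}^2f)(T_{\alpha,t}H)\,dt .
\]
For $0\le t\le1$ the linear map $T_{\alpha,t}$ has norm at most $1$. Hence $Lf$ is smooth on
all of $B\cap\fa$, and differentiation under the integral sign gives
\begin{equation}\label{L}
  |Lf|_j\le n\,|f|_{j+2},\qquad j\in\N.
\end{equation}
Outside the walls $Lf$ agrees with the invariant function $\Delta_\fp\wt f$, so $Lf$ is
$W$-invariant by continuity. Thus $L\cA\subseteq\cA$, and $\Delta_\fp\wt f=\wt{Lf}$ on $B'$.

\smallskip
\emph{Step 2: the estimate on the regular set.}
Let $u:=\wt f|_{B'}$ and $Q:=\max_{i+j=2k}|f|_i|f|_j$, and let $a+b+c=k$. Invariant extension
respects products. So by Step~1 the function
$\Delta_\fp^a(\Delta_\fp^bu\cdot\Delta_\fp^c\overline u)$ is the extension to $B'$ of
$L^a(L^bf\cdot L^c\overline f)$. By \eqref{L} and \eqref{Leibniz} its modulus is at most
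\[
  n^a\,|L^bf\cdot L^c\overline f|_{2a}
  \le 4^an^k\max_{i+j=2a}|f|_{i+2b}\,|f|_{j+2c}\le4^an^kQ .
\]
Lemma~\ref{identity} now shows that on $B'$
\[
  \|d^ku\|^2\le\frac{n^kQ}{2^k}\sum_{a+b+c=k}\frac{k!}{a!\,b!\,c!}\,4^a=(3n)^kQ .
\]

\smallskip
\emph{Step 3: the singular set.}
Let $x\in B'$. If the segment $[x,y]$ contains a singular point $z$, then $y=x+\lambda(z-x)$
for some $\lambda\in\R$. By (P3), such $y$ lie in finitely many smooth images of manifolds of
dimension at most $n-1$, and so form a null set. Thus for almost every $y\in B$ we have
$[x,y]\subseteq B'$, and the partial derivatives $u_\beta:=\p^\beta u$ satisfy
\begin{equation}\label{segment}
  u_\beta(y)-u_\beta(x)=\sum_{i=1}^n(y_i-x_i)\int_0^1u_{\beta+e_i}\big(x+t(y-x)\big)\,dt .
\end{equation}
The pairs $(x,y)$ so obtained are dense in $B\times B$, and every $u_\beta$ is continuous and,
by Step~2, bounded on $B'$. It follows that each $u_\beta$ is Lipschitz on $B'$ and extends
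continuously to $B$. By continuity \eqref{segment} then holds for all $x,y\in B$. This means
that $u_0\in C^\infty(B)$ with $\p^\beta u_0=u_\beta$. Again by continuity, $u_0$ is
$K$-invariant, restricts to $f$, and obeys the bound of Step~2. Hence $\wt f=u_0$ is as claimed.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 5]{Rainer}}]\label{Chevalley}
If the weight matrix $\fM$ is [moderate], in particular if it is [regular], then restriction is
an isomorphism of locally convex spaces $\cE^{[\fM]}(\fp)^K\to\cE^{[\fM]}(\fa)^W$.
\end{theorem}

\begin{proof}
Restriction is continuous, and it is injective by (P1). Let $M,N,C$ be as in \eqref{mg}, and let
$f\in\cB^M_\rho(B\cap\fa)$ be $W$-invariant of norm at most $1$. By Proposition~\ref{main} and
\eqref{logconvex}, $\wt f$ is smooth and
\[
  |\wt f|_k^2\le(3n)^k\rho^{2k}M_{2k}\le(3nC^2\rho^2)^kN_k^2 .
\]
In other words,
\begin{equation}\label{norm}
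  \|\wt f\|^N_{B,\sigma}\le\|f\|^M_{B\cap\fa,\rho},\qquad\sigma=\sqrt{3n}\,C\rho .
\end{equation}
In the Roumieu case $M$ and $\rho$ are given, and we choose $N$ and then $\sigma$. In the
Beurling case $N$ and $\sigma$ are given, and we choose $M$ and then $\rho$. Either way,
$f\in\cE^{[\fM]}(\fa)^W$ implies $\wt f\in\cE^{[\fM]}(\fp)^K$.

As for continuity of the inverse, averaging over $W$ does not increase any of the norms. So by
\eqref{norm}, averaging followed by extension is a bounded map
$\cB^M_\rho(B\cap\fa)\to\cB^N_\sigma(B)$. In the limit we obtain a continuous map
$\cE^{[\fM]}(\fa)\to\cE^{[\fM]}(\fp)^K$, which equals $f\mapsto\wt f$ on invariant functions.
\end{proof}

\begin{corollary}\label{cor}
Restriction from $\fp$ to $\fa$ identifies $K$-invariant with $W$-invariant functions in each
of the following classes:
\begin{enumerate}
  \item $\cE^{[M]}$, for every weight sequence $M$ of moderate growth;
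  \item $\cE^{[\omega]}$, for every weight function $\omega$;
  \item the real analytic class $\cE^{\{(k!)_k\}}$.
\end{enumerate}
\end{corollary}

\begin{remark}
Proposition~\ref{main}, applied on all bounded balls, contains Dadok's theorem. It contains
Chevalley's theorem too: if $f$ is a polynomial of degree less than $k$, the right-hand side of
\eqref{key} is zero. On the other hand, \eqref{key} involves derivatives of $f$ up to order
$2k$. This is the reason for the hypothesis \eqref{mg}, and it is why the $C^r$ results of
\cite{Ball,Sylvester} do not follow from \eqref{key} directly.
\end{remark}

\subsection{The restriction theorem for Gelfand--Shilov classes}

\begin{theorem}[{cf.\ \cite[Theorem 9]{Rainer}}]\label{GS}
If $\fM$ is [moderate], then restriction is an isomorphism of locally convex spaces
$\cS^{[\fM]}(\fp)^K\to\cS^{[\fM]}(\fa)^W$.
\end{theorem}

\begin{proof}
Let $f$ be $W$-invariant with $\|f\|^M_{\cS,\rho}\le1$. Since $K$ preserves the Euclidean norm,
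\eqref{logconvex} and Proposition~\ref{main} with $B=\fp$ give
\[
  |y|^{2m}|\wt f(y)|\le\rho^{2m}M_{2m}\le\rho^{2m}M_{4m}^{1/2},
  \qquad |\wt f|_{2k}\le(3n)^k\rho^{2k}M_{4k}^{1/2}.
\]
Hence, by Lemma~\ref{separate}, with $c:=16e^3\sqrt{3n}$,
\[
  |x|^m\,\|d^k\wt f(x)\|\le2\,(c\rho)^{m+k}(M_{4m}M_{4k})^{1/4}.
\]
Two applications of \eqref{mg} show that for each $M\in\fM$ there is $N\in\fM$ (resp.\ for each
$N\in\fM$ there is $M\in\fM$) such that $M_{4j}^{1/4}\le C^jN_j$ for some $C\ge1$ and all $j$.
Therefore $\|\wt f\|^N_{\cS,cC\rho}\le2\|f\|^M_{\cS,\rho}$, and we conclude as we did from
\eqref{norm}.
\end{proof}

\section{Isotropic functions}

For $\fg=\mathfrak{sl}(q,\R)$, $q\ge2$, the space $\fp$ consists of the traceless symmetric
matrices and $\fa$ of the traceless diagonal matrices. The action of $K$ is conjugation by
$\on{SO}(q)$, the group $W$ permutes the diagonal entries, and the Killing form is a multiple of
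$\on{Tr}(AB)$.

To allow arbitrary trace, add to both $\fp$ and $\fa$ the orthogonal line spanned by the
identity matrix, on which the groups act trivially. This raises $n$, $\dim\fa$, and the
dimensions in (P3) by one, and it adds the same second derivative to $\Delta_\fp$ and
$\Delta_\fa$. So (P1)--(P3) and the formula for $n$ remain true for $\fp=\on{Sym}(q)$ and the
space $\fa\cong\R^q$ of all diagonal matrices. The proofs of Proposition~\ref{main} and of
Theorems~\ref{Chevalley} and~\ref{GS} use nothing else about $\fp$ and $\fa$. As the case $q=1$
is trivial, we have proved the following.

\begin{theorem}[{cf.\ \cite[Theorem 10]{Rainer}}]\label{isotropic}
Let $\fM$ be [moderate], let $F$ be a symmetric function on $\R^q$, and let
$f(A)=F(a_1,\ldots,a_q)$ be the associated isotropic function. Then
\[
  f\in\cE^{[\fM]}(\on{Sym}(q))\iff F\in\cE^{[\fM]}(\R^q),
\]
and the same equivalence holds with $\cS^{[\fM]}$ in place of $\cE^{[\fM]}$.
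\end{theorem}

In particular, the equivalence holds in all the classes listed in Corollary~\ref{cor}.

\end{document}
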